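\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\caL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\can}{\mathrm{can}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dv}{\operatorname{div}}
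\newcommand{\length}{\operatorname{length}}

\begin{document}

\title[Minimal projective models]{Minimal projective models and
canonical models of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\ge 2$ over a discrete
valuation field with perfect residue field, embedded by a complete linear
system of degree $d>4(2g-2)$. We determine all the integral models of $C$
which minimize the valuation of the invariants of the Chow form. The
reduction of $C$ and the residue characteristic are arbitrary, and the
ground field is not extended. These models have at worst rational double
points, their minimal desingularization is the minimal regular model, and
they all derive from one system of coordinates by diagonal scalings. For the
$n$-canonical embedding with $n\ge 5$, each of them is the canonical model.
The bound on $d$ is optimal. It drops to $d>2(2g-2)$ when the reduction is
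numerically $2$-connected.
\end{abstract}

\maketitle

\tableofcontents

Let $K$ be a discrete valuation field, with valuation ring $\cO_K$ and
perfect residue field $k$. For an elliptic curve over $K$, minimizing the
discriminant of a Weierstrass equation produces a model which has at worst
rational double points and which is a contraction of the minimal regular
model. This is why the local arithmetic of the curve can be read from a
minimal equation. Liu \cite{LTR}, \cite{Liu} has investigated what remains of
this picture for hyperelliptic curves. When the genus is even and there are
several minimal Weierstrass models, he proves in \cite{Liu} that they lie on
a chain, bounds their number, and shows that the canonical model dominates
both ends of the chain. In genus $2$ he deduces a criterion for stable
reduction, and formulas for the volume form, the Euler factor and the
conductor of the Jacobian.

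Behind these results lies a question which makes sense for any curve: does
minimizing integral equations over $K$ lead to the minimal regular model, up
to rational double points? Weierstrass equations cannot achieve this in
general, because their closed fibers have at most two components. We show
that the answer is positive for all curves, and all types of reduction, if
one uses a projective embedding of large enough degree.

Let $C$ be a smooth projective geometrically connected curve of genus
$g\ge 2$ over $K$, with minimal regular model $\cC$. Let $L$ be an invertible
sheaf of degree $d\ge 2g+1$ on $C$, and put $N=d+1-g$. A basis of $H^0(C,L)$
embeds $C$ in $\PP^{N-1}_K$. We call the closure $X$ of $C$ in
$\PP^{N-1}_{\cO_K}$ a \emph{projective model} of $(C,L)$. Bases which differ
by an element of $K^*\mathrm{GL}_N(\cO_K)$ are regarded as giving the same
model. The role of the equation of $X$ is played by its Chow form $\Phi_X$,
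scaled to be primitive. The role of the discriminant is played by
$I(\Phi_X)$, where $I$ is a homogeneous $\mathrm{SL}_N$-invariant of positive
degree which does not vanish at $\Phi_X$. We say that $X$ is \emph{minimal}
if $I(\Phi_X)$ has the smallest possible valuation. This does not depend on
$I$ (\S~\ref{ss:chow}). For hypersurfaces this is the notion studied by
Koll\'ar \cite{Ko}.

Recall that $\cC_{\bar k}$ is \emph{numerically $2$-connected} if
$Z\cdot Z'\ge 2$ whenever $\cC_{\bar k}=Z+Z'$ with $Z, Z'>0$. We say that
\emph{Hypothesis} (H) holds if one of the following is true:
\begin{enumerate}
\item[(H$_4$)] $d>4(2g-2)$;
\item[(H$_2$)] $d>2(2g-2)$ and $\cC_{\bar k}$ is numerically $2$-connected.
\end{enumerate}
Note that (H$_4$) puts no condition on $C$.

\begin{theorem}[see \S~\ref{ss:crit}]\label{thm:main}
Suppose {\rm (H)}. A projective model $X$ of $(C,L)$ is minimal if and only
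if the following three conditions hold:
\begin{enumerate}[\rm (a)]
\item $X$ is normal, with at worst rational double points;
\item the scheme $X_k$ is not contained in a hyperplane;
\item every closed subscheme $B$ of $X_{\bar k}$ satisfies
\[ \chi(\cO_B(1))\ge \frac{N}{2g-2}\,\deg(\omega_{X/\cO_K}|_B). \]
\end{enumerate}
The minimal desingularization of such a model is $\cC$.
\end{theorem}

Neither bound in (H) can be lowered (\S~\ref{ss:sharp}). Let $\cC^{\can}$ be
the canonical model of $C$, that is, the contraction of the $(-2)$-curves of
$\cC$. Let $\mu$ be the gcd of the multiplicities of the components of
$\cC_k$. We have $\mu=1$ if $C(K)\neq\emptyset$, or if $g=2$.

\begin{theorem}[see \S~\ref{ss:pluri}]\label{thm:can}
Let $L=\omega_{C/K}^{\otimes n}$, with $n\ge 5$, or with $n\ge 3$ if
$\cC_{\bar k}$ is numerically $2$-connected. Then $(C,L)$ has exactly $\mu$
minimal projective models, and all of them are isomorphic to $\cC^{\can}$ as
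models of $C$. One of them is given by any basis of
$H^0(\cC,\omega_{\cC/\cO_K}^{\otimes n})$.
\end{theorem}

So in every genus, the canonical model is characterized by the same kind of
extremal property as the minimal Weierstrass model of an elliptic curve.

For general $L$ there can be many minimal models. The next statement is the
counterpart of Theorems 0.1 and 0.2 of \cite{Liu}. Let $\pi$ be a uniformizer
of $\cO_K$, and let $n_C$ be the number of irreducible components of
$\cC_{\bar k}$.

\begin{theorem}[see \S~\ref{ss:number}]\label{thm:poly}
Suppose {\rm (H)} and let $e=\gcd(N,2g-2)$. There exist a basis of
$H^0(C,L)$, divided into $r\le e$ blocks $\mathbf s_1,\dots,\mathbf s_r$, and
integers $m_{il}$, such that the minimal projective models are exactly those
given by the bases
\[ \pi^{w_1}\mathbf s_1,\ \dots,\ \pi^{w_r}\mathbf s_r,\qquad
w\in\Z^r,\quad w_l-w_i\le m_{il}\ \text{ for all } i,l. \]
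Their number is at most $\max\{2,n_C\}^{e-1}$.
\end{theorem}

Thus the minimal model is unique if $e=1$. If $e=2$, the minimal models form
a chain, and the bound can be attained (Example~\ref{ex:chain}).

\begin{corollary}[Propositions~\ref{prop:stable} and \ref{prop:inv}]
Let $d>4(2g-2)$ and let $X$ be any minimal projective model. Then $C$ has
stable reduction over $K$ if and only if $X_k$ is semi-stable. When $k$ is
finite, the Euler factor of the Jacobian of $C$ is determined by $X_k$. If
$\mu=1$, the volume form of its N\'eron model is a basis of
$\det H^0(X,\omega_{X/\cO_K})$, and its conductor is given by a formula of
Ogg's type on $X$.
\end{corollary}

Let us compare with earlier work. Minimal models of genus one curves of small
degree were studied by Cremona, Fisher and Stoll \cite{CFS}, and related to
the minimal regular model by Sadek \cite{Sad}. For $g\ge 2$, the closest
results come from geometric invariant theory. A model with Chow semistable
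closed fiber is minimal, and such a model exists after a finite extension of
$K$; see Zhang \cite{Zh} and Wang--Xu \cite{WX}. The Chow semistable curves
were determined by Mumford \cite{Mum} in the $n$-canonical case with
$n\ge 5$. Following Gieseker \cite{Gie} and Caporaso \cite{Cap}, they were
determined for $d>4(2g-2)$ by Bini, Felici, Melo and Viviani (\cite{BFMV},
Theorem A). They are nodal, and for nodal curves (c) is the ``basic
inequality'' of these works, where the integer $e$ also appears. This
accounts for Theorem~\ref{thm:main} when $C$ has stable reduction over $K$.
In all other cases every projective model has an unstable closed fiber, and
these results do not say which models are minimal. An asymptotic analogue of
Theorem~\ref{thm:can}, with the Mabuchi functional in place of the Chow form,
is Proposition 3.18 of Andreasson--Berman \cite{AB}. Our results do not cover
embeddings of small degree, such as plane or canonical curves.

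The proof does not use the classification of semistable curves. In
\S~\ref{s:level} we write the quantity to be minimized as a quadratic
function of an invertible sheaf $\caL$ on a regular model, minus the length
of $H^1(\caL)$. The heart of the paper is \S~\ref{s:ineq}. There we show that
if $Z$ is a suitable vertical cycle carrying $H^1(\caL)$, then replacing
$\caL$ with $\caL(-4Z)$ and pushing down to $\cC$ lowers the quadratic
function by at least this length. The theorems are deduced in
\S~\ref{s:models}.
\medskip

{\bf Notation.} The normalized valuation of $K$ is $\nu$. We put
\[ V=H^0(C,L),\qquad \tau=\frac{2g-2}{d}<1,\qquad
\theta=\frac{N}{2g-2}=\frac1\tau-\frac12. \]
So (H$_j$) implies $j\tau<1$. The symbols $h^i$ and $\chi$ refer to lengths
over $\cO_K$. On a regular model $\cX$ of $C$ we write $F=\cX_k$ and
$\omega=\omega_{\cX/\cO_K}$, and we use additive notation for invertible
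sheaves. Such a sheaf is \emph{nef on} an effective vertical divisor $Z$ if
it has degree $\ge 0$ on each component of $Z$, and \emph{nef} if it is nef
on $F$. We use freely the intersection theory of \cite{LB}, Chapter 9. In
particular $Z^2\le 0$ for vertical $Z$, with equality only if $Z\in\Q F$, and
$\omega$ is nef on $\cC$.

\section{The level of a lattice}\label{s:level}

In this section we translate minimality into intersection theory. We only
assume $d\ge 2g+1$.

\subsection{Chow forms}\label{ss:chow}
The Chow form of $(C,L)$ is the polynomial $R(s,s')$ of bidegree $(d,d)$ on
$V\times V$ which vanishes exactly when $s$ and $s'$ have a common zero
(\cite{GKZ}, Chapter 3, \S 2). It is unique up to $K^*$. We fix it, together
with a reference basis of $V$.

Let $\Lambda\subset V$ be an $\cO_K$-lattice, and let
$\gamma\in\mathrm{GL}_N(K)$ be the matrix of a basis of $\Lambda$. Denote the
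corresponding projective model by $X_\Lambda$. Projective models are thus
indexed by the homothety classes of lattices. Let $c(\Lambda)$ be the least
valuation of a coefficient of $R(\gamma u,\gamma u')$. Then
$\Phi_{X_\Lambda}=\pi^{-c(\Lambda)}R(\gamma u,\gamma u')$. Put
$\vol(\Lambda)=\nu(\det\gamma)$.

\begin{definition}
The \emph{level} of $\Lambda$ is
\[ \lev(\Lambda)=\vol(\Lambda)-\frac{N}{2d}\,c(\Lambda). \]
We say that $\Lambda$ is \emph{minimal} if no lattice has smaller level.
\end{definition}

The level is invariant under homotheties. Changing $R$ or the reference basis
only adds a constant to it. An invariant $I$ of degree $m$ has weight
$2dm/N$, so
\[ \nu(I(\Phi_{X_\Lambda}))=\nu(I(R))+\frac{2dm}{N}\lev(\Lambda). \]
Smooth curves embedded by a complete linear system of degree $\ge 2g+1$ are
Chow stable (\cite{Mum}, Theorem 4.15). So there is an $I$ with coefficients
in $\cO_K$, with $m>0$ and $I(R)\neq 0$. It follows that minimal lattices
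exist, and that $X_\Lambda$ is minimal if and only if $\Lambda$ is.
\medskip

\emph{From here to the end of \S~\ref{ss:rdp}, $K$ is complete and $k$ is
algebraically closed.}

\subsection{The level in terms of intersection numbers}
Let $\cX$ be a regular model of $C$. An \emph{extension} of $L$ is an
invertible sheaf $\caL$ on $\cX$ together with an identification $\caL|_C=L$.
Any other extension is $\caL-Z$ for a unique vertical divisor $Z$. The module
$H^0(\caL)$ is a lattice in $V$, and $h^1(\caL)$ is finite. For $s\in V$
nonzero, let $\dv_\caL(s)$ be the divisor of $s$ as a rational section of
$\caL$. The next two lemmas are a form of the classical expression of Chow
weights by intersection numbers (\cite{Mum}, \S 2; \cite{Zh}, \S 1).

\begin{lemma}\label{lem:c}
For $s,s'\in V$ without common zero on $C$, the integer
\[ c(\caL):=\nu(R(s,s'))-\dv_\caL(s)\cdot\dv_\caL(s') \]
does not depend on $s,s'$. For vertical $Z$ we have
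$c(\caL-Z)=c(\caL)+2\caL\cdot Z-Z^2$. If a lattice $\Lambda$ generates
$\caL$, then $c(\Lambda)=c(\caL)$.
\end{lemma}

\begin{proof}
Over $\bar K$, the form $R(s,\cdot)$ is a constant times the product of the
evaluations at the $d$ zeros of $s$. So $R(s,s')/R(s,s'')$ is the norm of the
function $s'/s''$ along the zero divisor of $s$ in $C$. The valuation of this
norm is $\dv_\caL(s)\cdot\dv(s'/s'')$. Hence $c(\caL)$ does not change when
we move $s'$, nor, by symmetry, when we move $s$. The second assertion
follows from $\dv_{\caL-Z}(s)=\dv_\caL(s)-Z$.

Suppose that $\Lambda$ generates $\caL$, and choose $s,s'\in\Lambda$ general
modulo $\pi$. Then $\nu(R(s,s'))=c(\Lambda)$. The two sections have no common
zero on the curve $F$, so their divisors are disjoint.
\end{proof}

Define
\[ q(\caL)=\vol(H^0(\caL))+h^1(\caL)-\frac{N}{2d}\,c(\caL). \]
None of the three terms changes when $\caL$ is pulled back to a regular model
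dominating $\cX$. For a vertical divisor $Z$, put
\[ \varepsilon_\caL(Z)=\caL\cdot Z-\frac1\tau\,\omega\cdot Z-\frac12Z^2. \]
This is unchanged when a multiple of $F$ is added to $Z$. For effective $Z$,
Riemann--Roch gives
$\chi(\caL|_Z)=\caL\cdot Z-\frac12(\omega+Z)\cdot Z$, whence
\begin{equation}\label{eq:eps}
\varepsilon_\caL(Z)=\chi(\caL|_Z)-\theta\,\omega\cdot Z .
\end{equation}

\begin{lemma}\label{lem:q}
Let $\caL$ be an extension of $L$ to $\cX$.
\begin{enumerate}[\rm (1)]
\item For any vertical $Z$,
\[ q(\caL-Z)-q(\caL)=\frac\tau2\,\varepsilon_\caL(Z)
=-\frac12\,\omega\cdot Z+\frac\tau4\,(2\caL\cdot Z-Z^2). \]
\item If a lattice $\Lambda$ generates $\caL$, then
\[ \lev(\Lambda)=q(\caL)-h^1(\caL)+\length(H^0(\caL)/\Lambda). \]
\item If $\caL$ is nef, then $\lev(H^0(\caL))\le q(\caL)-h^1(\caL)$, and
equality implies that $\caL$ is globally generated.
\end{enumerate}
\end{lemma}

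\begin{proof}
(1) Let $Z\ge 0$. By the cohomology sequence of
$0\to\caL-Z\to\caL\to\caL|_Z\to 0$, the sum $\vol(H^0)+h^1$ increases by
$\chi(\caL|_Z)$ when we pass from $\caL$ to $\caL-Z$. The formula follows
from Lemma~\ref{lem:c} and $N/2d=1/2-\tau/4$. In particular
$q(\caL-F)=q(\caL)$ for all $\caL$, and this reduces the general case to
$Z\ge 0$.

(2) is immediate from Lemma~\ref{lem:c}.

(3) After blowing up, we can suppose that $\Lambda=H^0(\caL)$ generates an
invertible subsheaf $\caL-Z$, with $Z\ge 0$ vertical. Both $\caL$ and
$\caL-Z$ are nef, so
\[ c(\Lambda)-c(\caL)=\caL\cdot Z+(\caL-Z)\cdot Z\ge 0. \]
This is the required inequality. Equality forces $\caL\cdot Z=Z^2=0$, hence
$Z=0$.
\end{proof}

\subsection{Cycles carrying the cohomology}
We shall use repeatedly the following standard argument, in the style of
Laufer's computation sequences \cite{La}.

\begin{lemma}\label{lem:cycle}
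Let $\cP$ be an invertible sheaf on $\cX$ and let $Z'\ge 0$ be vertical.
There exists $0\le Z\le Z'$ such that $h^1(Z,\cP)=h^1(Z',\cP)$ and
$\omega+Z-\cP$ is nef on $Z$.
\end{lemma}

\begin{proof}
Suppose that $(\omega+Z'-\cP)\cdot\Gamma<0$ for a component $\Gamma$ of $Z'$.
The kernel of $\cP|_{Z'}\to\cP|_{Z'-\Gamma}$ is
$(\cP-Z'+\Gamma)|_\Gamma$. Its degree exceeds $2p_a(\Gamma)-2$, so its $H^1$
vanishes. Replace $Z'$ with $Z'-\Gamma$ and continue.
\end{proof}

If $\caL$ is an extension of $L$, then $H^1(\caL)=H^1(mF,\caL)$ for large
$m$. So there is a vertical $Z\ge 0$ such that
\begin{equation}\label{eq:Z}
h^1(\caL)=h^1(Z,\caL),\qquad \omega+Z-\caL\ \text{ is nef on } Z.
\end{equation}

\subsection{Balanced extensions}

\begin{definition}
An extension $\caL$ of $L$ to $\cX$ is \emph{balanced} if
$\varepsilon_\caL(Z)\ge 0$ for all $0\le Z\le F$.
\end{definition}

For nodal fibers this is the usual notion (\cite{Cap}, \cite{BFMV}). Cut an
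effective vertical divisor $Z$ into its \emph{slices}
\[ Z^{(i)}=\inf\{F,\ \sup\{0,Z-(i-1)F\}\},\qquad i\ge 1, \]
whose sum is $Z$. For $i<l$, the effective divisors $F-Z^{(i)}$ and $Z^{(l)}$
have no common component. Therefore
\begin{equation}\label{eq:slices}
\varepsilon_\caL(Z)=\sum_i\varepsilon_\caL(Z^{(i)})
-\sum_{i<l}Z^{(i)}\cdot Z^{(l)},\qquad\text{with } Z^{(i)}\cdot Z^{(l)}\le 0.
\end{equation}
Hence \emph{$\caL$ is balanced if and only if it minimizes $q$ among the
extensions of $L$ to $\cX$}. The form $-Z^2$ is positive definite modulo
$\Q F$. So balanced extensions exist, and they are finite in number modulo
$\Z F$. We denote by $q_{\min}$ the value of $q$ at the balanced extensions
to $\cC$.

\begin{lemma}\label{lem:bal}
\begin{enumerate}[\rm (1)]
\item If $\cX$ carries a nef balanced extension, then $\cX=\cC$.
\item Let $\caL$ be balanced on $\cC$. Then $H^1(\caL)=0$, and
$H^0(\caL)=H^0(\caL')$ for some nef balanced $\caL'$.
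\item Let $\caL,\caL'$ be balanced on $\cC$. Then $\inf\{\caL,\caL'\}$ and
$\sup\{\caL,\caL'\}$, taken with respect to inclusion, are balanced. Their
lattices of global sections are $H^0(\caL)\cap H^0(\caL')$ and
$H^0(\caL)+H^0(\caL')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $(-1)$-curve $E$ would give
$\varepsilon_\caL(F-E)=-\caL\cdot E-1/\tau+1/2<0$.

(2) Take $Z$ as in \eqref{eq:Z}. Adding $(\omega+Z-\caL)\cdot Z\ge 0$ to
$\varepsilon_\caL(Z)\ge 0$ gives $(1-1/\tau)\,\omega\cdot Z+Z^2/2\ge 0$. So
$\omega\cdot Z=Z^2=0$, and $Z=0$.

If $\caL\cdot\Gamma<0$ for a component $\Gamma$, then
$\varepsilon_\caL(\Gamma)\le 0$ by \eqref{eq:eps}. So $\caL-\Gamma$ is
balanced, and it has the same global sections as $\caL$. This step can be
repeated only finitely often, since a nonzero section vanishes to finite
order along each component.

(3) Write $\caL=\caL''-Z$ and $\caL'=\caL''-Z'$, where $Z,Z'\ge 0$ have no
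common component. The supremum is $\caL''$ and the infimum is $\caL''-Z-Z'$.
By Lemma~\ref{lem:q}(1),
\[ q(\caL'')+q(\caL''-Z-Z')=2q_{\min}-\frac\tau2\,Z\cdot Z'. \]
So both are balanced, and $Z\cap Z'=\emptyset$. The sequence
\[ 0\to\caL''-Z-Z'\to\caL\oplus\caL'\to\caL''\to 0 \]
is then exact. It remains exact on global sections by (2).
\end{proof}

\section{The main inequality}\label{s:ineq}

We prove here that, under (H), the minimum of the level is $q_{\min}$
(Theorem~\ref{thm:lattices}). By Lemma~\ref{lem:q}(2), the problem is to
bound $h^1(\caL)$.

\subsection{Resolving the base points}\label{ss:setup}
Fix a lattice $\Lambda$. On $\cC$ it generates a sheaf $\cI\cM$, where $\cM$
is an extension of $L$ and $\cI$ is an ideal of finite colength. Blow up a
base point, remove the fixed part, and repeat. After finitely many steps
(\cite{LB}, Theorem 9.2.7) we get a regular model $f:\cX\to\cC$ on which
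$\Lambda$ generates an invertible, hence nef, sheaf $\caL$. Let $E_i$ be the
total transforms on $\cX$ of the successive exceptional curves, and put
$\Omega=f^*\omega_{\cC/\cO_K}$. Then
\[ \caL=f^*\cM-\sum_i a_iE_i\quad\text{with } a_i\ge 1,\qquad
\omega=\Omega+\sum_iE_i. \]
We have $E_i^2=-1$, and the $E_i$ are orthogonal to each other and to the
pull-backs from $\cC$. For any extension $\cM'$ to $\cC$ and any integers
$b_i$, Lemma~\ref{lem:q}(1) gives
\begin{equation}\label{eq:blow}
q\Big(f^*\cM'-\sum_i b_iE_i\Big)
=q(\cM')+\sum_i\Big(\frac{b_i}{2}+\frac{\tau b_i^2}{4}\Big).
\end{equation}

For a vertical divisor $Z$ on $\cX$ we write
\[ Z=f^*Z_0-\sum_i z_iE_i,\qquad \kappa(Z)=\Omega\cdot Z, \]
where $Z_0=f_*Z$ and $z_i\in\Z$. We use the same convention for other
letters. Thus
\[ \omega\cdot Z=\kappa(Z)+\sum_i z_i,\qquad Z^2=Z_0^2-\sum_i z_i^2. \]
As $\Omega$ is nef, $0\le Y\le Z$ implies $0\le\kappa(Y)\le\kappa(Z)$.

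\subsection{Bounds for the cohomology}
Let $\cN$ be an invertible sheaf on $\cX$. We call a vertical divisor
$Y\ge 0$ \emph{$\cN$-null} if
\[ Y_0\in\Q\,\cC_k,\qquad y_i\in\{0,1\}\ \text{ for all } i,\qquad
\cN\cdot Y=0. \]
The zero divisor is allowed.

\begin{lemma}\label{lem:null}
Let $Z\ge 0$ be vertical and let $\cN$ be nef on $Z$. Let $\caD$ be an
invertible sheaf having the same degree as $\Omega$ on each component of $F$.
\begin{enumerate}[\rm (1)]
\item There is an $\cN$-null $Y\le Z$ such that
$h^1(Z,\cN+\caD)=h^1(Y,\cN+\caD)$, and such that $\omega+Y-\cN-\caD$ has
degree $0$ on each component of $Y$.
\item We have $h^1(Z,\cN+2\caD)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y\le Z$ be given by Lemma~\ref{lem:cycle} for $\cN+\caD$. Then
\[ 0\le(\omega+Y-\cN-\caD)\cdot Y=Y_0^2+\sum_i(y_i-y_i^2)-\cN\cdot Y. \]
No term on the right is positive, so all of them vanish.

(2) Apply (1) with $\cN+\caD$ in place of $\cN$. The resulting $Y$ has
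$\kappa(Y)=0$ and $Y_0\in\Q\,\cC_k$, so $Y_0=0$. Then
$Y=-\sum_i y_iE_i\le 0$, and therefore $Y=0$.
\end{proof}

\begin{proposition}\label{prop:b4}
Let $Z\ge 0$ be vertical. There is an $\caL$-null $Y\le Z$ such that
\[ h^1(Z,\caL)\le\kappa(Z)+\kappa(Y). \]
\end{proposition}

\begin{proof}
As $K$ is complete and $k$ is algebraically closed, each component $\Gamma$
of $F$ has intersection number $1$ with a horizontal prime divisor which
meets no other component: lift a local parameter at a general point of
$\Gamma$. So there is an effective horizontal divisor $D$ with the same
degrees as $\Omega$. For vertical $Z'\ge 0$ and invertible $\cP$, the
injection $\cP|_{Z'}\to(\cP+D)|_{Z'}$ has a cokernel of length $\kappa(Z')$.
Hence $h^1(Z',\cP)\le\kappa(Z')+h^1(Z',\cP+D)$. With $Y$ given by
Lemma~\ref{lem:null}(1), we get
\[ h^1(Z,\caL)\le\kappa(Z)+h^1(Y,\caL+D)
\le\kappa(Z)+\kappa(Y)+h^1(Y,\caL+2D). \]
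The last term is zero by Lemma~\ref{lem:null}(2).
\end{proof}

The following refinement is needed only under (H$_2$).

\begin{proposition}\label{prop:b2}
Suppose that $\cC_k$ is numerically $2$-connected. Let $Z\ge 0$ be vertical
and such that $\caL^*:=\omega+Z-\caL$ is nef on $Z$. There are an $\caL$-null
$Y\le Z$ and an $\caL^*$-null $Y^*\le Z$ such that
\[ h^1(Z,\caL)\le\frac12\kappa(Z)
+\frac14\big(\kappa(Y)+\kappa(Y^*)+\caL^*\cdot Z-\caL\cdot Z\big). \]
\end{proposition}

\begin{proof}
On a numerically $2$-connected Gorenstein curve other than $\PP^1$, we have
$H^0(\cO)=k$ and the dualizing sheaf is globally generated (\cite{CFHR},
Theorem 3.3). So $h^0(\omega_{\cC_k})=g$, these sections lift to $\cC$, and
two general ones generate $\omega_{\cC/\cO_K}$. This gives an exact sequence
$0\to-\Omega\to\cO_\cX^2\to\Omega\to 0$. Hence, for any invertible $\cP$ and
any vertical $Z'\ge 0$,
\begin{equation}\label{eq:pencil}
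2h^1(Z',\cP)\le h^1(Z',\cP-\Omega)+h^1(Z',\cP+\Omega).
\end{equation}

\emph{Claim: if $\cN$ is nef on $Z$, then
$h^1(Z,\cN+\Omega)\le\kappa(Y)/2$ for some $\cN$-null $Y\le Z$.}
Take $Y$ as in Lemma~\ref{lem:null}(1) with $\caD=\Omega$, and put
$\cN'=\omega+Y-\cN-\Omega$. Both $\cN$ and $\cN'$ have degree $0$ on the
components of $Y$, so
\[ \chi(\cN|_Y)=\chi(\cN'|_Y)=-\tfrac12(\omega+Y)\cdot Y=-\tfrac12\kappa(Y). \]
By duality on $Y$,
\[ u:=h^1(Y,\cN+\Omega)=h^0(Y,\cN'),\qquad
u':=h^1(Y,\cN'+\Omega)=h^0(Y,\cN). \]
Inequality \eqref{eq:pencil} and Lemma~\ref{lem:null}(2) give
$2u\le h^1(Y,\cN)=u'+\kappa(Y)/2$. In the same way $2u'\le u+\kappa(Y)/2$. So
$\max\{u,u'\}\le\kappa(Y)/2$, which proves the claim.

By duality and Riemann--Roch on $Z$,
\[ h^1(Z,\caL-\Omega)=h^1(Z,\caL^*+\Omega)+\kappa(Z)
+\tfrac12(\caL^*\cdot Z-\caL\cdot Z). \]
Now use \eqref{eq:pencil} for $\cP=\caL$, and the claim for $\cN=\caL$ and
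for $\cN=\caL^*$.
\end{proof}

\subsection{A lower bound for the level}
Keep the notation of \S~\ref{ss:setup}, and put $A=\sum_i a_i$. Suppose (H).
Let $j=4$ if (H$_4$) holds, and $j=2$ otherwise. In the latter case
$1/4\le\tau<1/2$.

\begin{proposition}\label{prop:key}
Let $Z$ be as in \eqref{eq:Z}. There is an $\caL$-null $Y\le Z$ such that
\[ q(\caL)-h^1(\caL)\ \ge\ q(\cM-jZ_0)
+(1-j\tau)\Big(\frac j4\big(\kappa(Z)-\kappa(Y)\big)+\frac A2\Big). \]
\end{proposition}

\begin{proof}
Put $\caL^*=\omega+Z-\caL$, $\alpha=\caL\cdot Z$ and $\beta=\caL^*\cdot Z$.
Then $\alpha,\beta\ge 0$ and $Z^2=\alpha+\beta-\omega\cdot Z$. By
Lemma~\ref{lem:q}(1),
\[ q(\caL)-q(\caL-jZ)=\Big(\frac j2-\frac{j^2\tau}{4}\Big)\,\omega\cdot Z
+\frac\tau4\big((j^2-2j)\alpha+j^2\beta\big). \]
We have $\caL-jZ=f^*(\cM-jZ_0)-\sum_i b_iE_i$ with $b_i=a_i-jz_i$. Set
\[ \delta=q(\caL)-q(\cM-jZ_0),\qquad S=\sum_i(b_i^2-j^2z_i). \]
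Using \eqref{eq:blow} and $\omega\cdot Z=\kappa(Z)+\sum_i z_i$, we find
\begin{equation}\label{eq:delta}
\delta=\Big(\frac j2-\frac{j^2\tau}{4}\Big)\kappa(Z)+\frac A2
+\frac\tau4\big((j^2-2j)\alpha+j^2\beta+S\big).
\end{equation}

Let $Y\le Z$ be any $\caL$-null divisor. As $\caL^*$ is nef on $Z$,
\[ \beta\ge\caL^*\cdot Y=(\omega+Z)\cdot Y=\kappa(Y)+\sum_i y_i(1-z_i). \]
Moreover
\[ b_i^2-j^2z_i+j^2y_i(1-z_i)=
\begin{cases}
(b_i+j)^2-2ja_i & \text{if } y_i=1,\\
(b_i+j/2)^2-j^2/4-ja_i & \text{if } y_i=0.
\end{cases} \]
Both expressions are $\ge-2ja_i$, because $j\le 4$ and $a_i\ge 1$. Summing
over $i$ gives
\begin{equation}\label{eq:beta}
j^2\beta+S\ge j^2\kappa(Y)-2jA.
\end{equation}
The same argument applies to an $\caL^*$-null $Y^*\le Z$, starting from
$\alpha\ge\caL\cdot Y^*=(\omega+Z)\cdot Y^*$. It gives
\begin{equation}\label{eq:alpha}
j^2\alpha+S\ge j^2\kappa(Y^*)-2jA.
\end{equation}

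Suppose $j=4$, and take $Y$ as in Proposition~\ref{prop:b4}. By
\eqref{eq:delta} and \eqref{eq:beta},
\begin{align*}
\delta-h^1(\caL)&\ge(2-4\tau)\kappa(Z)+\frac A2+4\tau\kappa(Y)-2\tau A
-\kappa(Z)-\kappa(Y)\\
&=(1-4\tau)\Big(\kappa(Z)-\kappa(Y)+\frac A2\Big).
\end{align*}

Suppose $j=2$, and take $Y,Y^*$ as in Proposition~\ref{prop:b2}. By
\eqref{eq:delta},
\begin{align*}
\delta-h^1(\caL)\ge{}&\Big(\frac12-\tau\Big)\kappa(Z)+\frac A2
-\frac{\kappa(Y)+\kappa(Y^*)}{4}\\
&+\Big(\tau-\frac14\Big)\Big(\beta+\frac S4\Big)
+\frac14\Big(\alpha+\frac S4\Big).
\end{align*}
As $\tau\ge 1/4$, Inequalities \eqref{eq:beta} and \eqref{eq:alpha} show that
this is at least $(\frac12-\tau)(\kappa(Z)-\kappa(Y)+A)$.
\end{proof}

\begin{theorem}\label{thm:lattices}
Suppose {\rm (H)}. The minimum of the level is $q_{\min}$. Every nef balanced
extension of $L$ to $\cC$ is globally generated, and $\caL\mapsto H^0(\caL)$
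is a bijection from the set of these extensions onto the set of minimal
lattices.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a lattice. As $j\tau<1$ and $q(\cM-jZ_0)\ge q_{\min}$,
Lemma~\ref{lem:q}(2) and Proposition~\ref{prop:key} give
$\lev(\Lambda)\ge q_{\min}$.

Suppose that equality holds. Then $\Lambda=H^0(\caL)$, $A=0$ and
$\kappa(Z)=\kappa(Y)$. The condition $A=0$ means that $\cX=\cC$. So $Y$ is a
multiple of $F$ with $\caL\cdot Y=0$, and thus $Y=0$. Hence
$\omega\cdot Z=0$ and $Z^2=\alpha+\beta\ge 0$, which forces $Z=0$. Therefore
$h^1(\caL)=0$ and $q(\caL)=q_{\min}$. So $\caL$ is nef and balanced.

Conversely, let $\caL$ be nef and balanced. Such extensions exist by
Lemma~\ref{lem:bal}(2). By Lemma~\ref{lem:q}(3),
\[ q_{\min}\le\lev(H^0(\caL))\le q(\caL)-h^1(\caL)=q_{\min}. \]
So $H^0(\caL)$ is minimal, and it generates $\caL$. In particular it
determines $\caL$.
\end{proof}

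\section{Minimal projective models}\label{s:models}

We now pass from lattices to models, and prove the three theorems stated at
the beginning.

\subsection{Models with rational double points}\label{ss:rdp}
A normal model $X$ has at worst rational double points if and only if it has
a desingularization $\rho:\cX\to X$ such that $\omega\cdot\Gamma=0$ for every
contracted curve $\Gamma$. In this case $\rho$ is the minimal
desingularization, $R^1\rho_*\cO_\cX=0$, the sheaf $\omega_{X/\cO_K}$ is
invertible, and its pull-back is $\omega$ (see \cite{Lip}, Theorem 27.1, and
\cite{LB}, \S 9.4).

\begin{lemma}\label{lem:rdp}
Let $\rho:\cX\to X$ be as above, and let $\caH$ be an invertible sheaf on $X$
extending $L$.
\begin{enumerate}[\rm (1)]
\item Let $B\subseteq X_k$ be a closed subscheme without isolated or embedded
points. There exists $0\le Z\le F$ such that
$\chi(\cP|_B)=\chi(\rho^*\cP|_Z)$ for all invertible sheaves $\cP$ on $X$.
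\item The sheaf $\rho^*\caH$ is balanced if and only if
$\chi(\caH|_B)\ge\theta\deg(\omega_{X/\cO_K}|_B)$ for all closed subschemes
$B\subseteq X_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le Z\le F$, let $B_Z\subseteq X_k$ be defined by the ideal
$\rho_*\cO_\cX(-Z)$. As $R^1\rho_*\cO_\cX=0$, we have $R^1\rho_*\cO_Z=0$ and
an exact sequence
\[ 0\to\cO_{B_Z}\to\rho_*\cO_Z\to R^1\rho_*\cO_\cX(-Z)\to 0. \]
Therefore, for all $\cP$,
\begin{equation}\label{eq:BZ}
\chi(\rho^*\cP|_Z)=\chi(\cP|_{B_Z})+\length R^1\rho_*\cO_\cX(-Z).
\end{equation}
In particular $\omega\cdot Z=\deg(\omega_{X/\cO_K}|_{B_Z})$.

(1) Let $Z$ be the divisorial part of the subscheme $\rho^{-1}(B)$. Then
$B_Z\subseteq B$, with equality outside a finite set. So $B_Z=B$. Locally on
$X$, generators of the ideal of $B$ give a map $\cO_\cX^m\to\cO_\cX(-Z)$
whose cokernel has finite support. Hence $R^1\rho_*\cO_\cX(-Z)=0$.

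(2) The ``if'' part follows from \eqref{eq:eps} and \eqref{eq:BZ}. For the
converse, note that removing the isolated and embedded points of $B$ does not
increase $\chi(\caH|_B)$ and does not change the degrees. Then use (1).
\end{proof}

\begin{proposition}\label{prop:abc}
Let $\Lambda$ be a lattice.
\begin{enumerate}[\rm (1)]
\item If $X_\Lambda$ satisfies {\rm (a)--(c)} of Theorem~\ref{thm:main}, then
its minimal desingularization is $\cC$, and $\Lambda=H^0(\caL)$ for a
globally generated balanced extension $\caL$ to $\cC$.
\item Under {\rm (H)}, conversely, any lattice of this form gives a model
satisfying {\rm (a)--(c)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (b) says that $\Lambda/\pi\Lambda$ injects into
$H^0(X_\Lambda,\cO(1))\otimes k$. This is equivalent to
$\Lambda=H^0(X_\Lambda,\cO(1))$. So (1) follows from Lemmas~\ref{lem:rdp}(2)
and \ref{lem:bal}(1).

(2) Let $\cC\xrightarrow{\rho}X\to\PP^{N-1}_{\cO_K}$ be the Stein
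factorization of the morphism defined by $\Lambda$. Then $X$ is a normal
model, and $\caL=\rho^*\caH$ with $\caH$ ample. If $\rho$ contracts $\Gamma$,
then
\[ 0\le\varepsilon_\caL(\Gamma)=1-p_a(\Gamma)-\theta\,\omega\cdot\Gamma. \]
As $\theta>3/2$, we get $\omega\cdot\Gamma=0$. So $X$ has at worst rational
double points. By Lemma~\ref{lem:rdp}(2), it remains only to show that
$X\to\PP^{N-1}_{\cO_K}$ is a closed immersion.

We use the curve embedding theorem (\cite{CFHR}, Theorem 1.1): an invertible
sheaf on a projective Cohen--Macaulay curve is very ample if it has degree
$>2p_a(B)$ on every Cohen--Macaulay subcurve $B$. Let $B$ be such a subcurve
of $X_k$, and let $0<Z\le F$ be given by Lemma~\ref{lem:rdp}(1). As
$\varepsilon_\caL(Z)\ge 0$,
\[ \deg(\caH|_B)-2p_a(B)=\caL\cdot Z-\omega\cdot Z-Z^2-2
\ge\Big(\frac1\tau-1\Big)\,\omega\cdot Z-\frac{Z^2}{2}-2. \]
The last expression is positive if $\omega\cdot Z\ge 2$. It is also positive
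if $\omega\cdot Z=1$: under (H$_4$) because $1/\tau>4$, and under (H$_2$)
because $Z\neq F$ and so $Z^2\le-2$. If $\omega\cdot Z=0$, then $Z^2$ is even
and negative, and $\caL\cdot Z>0$ because $\caH$ is ample. In this case the
middle expression is positive.

Thus $\caH|_{X_k}$ is very ample. As $H^1(X,\caH)\subseteq H^1(\caL)=0$, all
its sections lift to $\Lambda$. So the finite morphism
$X\to\PP^{N-1}_{\cO_K}$ is a closed immersion on the closed fiber. By
Nakayama's lemma it is a closed immersion.
\end{proof}

\subsection{The minimality criterion}\label{ss:crit}
We return to a general $K$ with perfect residue field. Let $\breve K$ be the
fraction field of the completed strict henselization of $\cO_K$. We denote
base change to $\cO_{\breve K}$ by the same accent. It preserves the level,
the regularity of models, and the minimal regular model (\cite{LB},
Proposition 9.3.28).

\begin{lemma}\label{lem:descent}
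Under {\rm (H)}, a lattice $\Lambda$ is minimal if and only if
$\breve\Lambda$ is minimal.
\end{lemma}

\begin{proof}
It is enough to find one minimal lattice over $\breve K$ which comes from
$K$. Fix an extension $\caL$ of $L$ to $\cC$. The group
$\mathrm{Gal}(\bar k/k)$ acts with finite orbits on the vertical divisors of
$\breve\cC$, and it preserves $\varepsilon_{\breve\caL}$. Choose $Z$ such
that $\breve\caL-Z$ is balanced, and let $Z'$ be the supremum of the
conjugates of $Z$. By Lemma~\ref{lem:bal}(3), $\breve\caL-Z'$ is balanced. As
$Z'$ is invariant and $k$ is perfect, $Z'$ comes from $\cC$. So
$H^0(\breve\caL-Z')$ comes from $K$. It is minimal by
Lemma~\ref{lem:bal}(2) and Theorem~\ref{thm:lattices}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over $\breve K$, combine Theorem~\ref{thm:lattices} and
Proposition~\ref{prop:abc}. By Lemma~\ref{lem:descent}, it remains to see
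that (a)--(c) hold for $X$ if and only if they hold for $\breve X$. Only (a)
needs a comment. If $\breve X$ is normal, so is $X$ by faithful flatness. If
$X$ is normal, it has a minimal desingularization $\rho$, because $C$ is
smooth (\cite{LB}, Corollary 8.3.51). The source of $\breve\rho$ is regular
and $\breve\rho_*\cO=\cO_{\breve X}$. So $\breve X$ is normal, and
$\breve\rho$ is its minimal desingularization. The condition
$\omega\cdot\Gamma=0$ on contracted curves is the same for $\rho$ and for
$\breve\rho$.
\end{proof}

\subsection{Pluricanonical models}\label{ss:pluri}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
Here $\tau=1/n$, so $\varepsilon_{n\omega}(Z)=-Z^2/2$. Hence the balanced
extensions to $\breve\cC$ are the sheaves $n\omega-(i/\mu)F$, $i\in\Z$. They
are nef, they come from $\cC$, and they form $\mu$ classes modulo $\Z F$. By
Theorem~\ref{thm:lattices} and Lemma~\ref{lem:descent}, there are exactly
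$\mu$ minimal models. Each of these sheaves has degree $0$ precisely on the
$(-2)$-curves. By Theorem~\ref{thm:main}, the corresponding model is the
normal contraction of these curves, which is $\cC^{\can}$.
\end{proof}

\subsection{The set of minimal models}\label{ss:number}
Suppose (H), and let $\mathscr M$ be the set of minimal lattices.

\begin{lemma}\label{lem:M}
\begin{enumerate}[\rm (1)]
\item The set $\mathscr M$ is finite modulo homotheties. It is stable under
sums and intersections, and these operations distribute over each other.
\item If $\Lambda'\subseteq\Lambda$ are in $\mathscr M$, then $N/e$ divides
$\length(\Lambda/\Lambda')$.
\item If moreover $\Lambda'\not\subseteq\pi\Lambda$, then
$\pi^s\Lambda\subseteq\Lambda'$, where $s=\max\{1,n_C-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:descent} we can suppose $K=\breve K$. Then $\mathscr M$ is
the set of the $H^0(\caL)$ with $\caL$ balanced on $\cC$. The operations
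$\inf$ and $\sup$ on divisors are distributive. So (1) follows from
Lemma~\ref{lem:bal}(3).

Let $\caL$ and $\caL-Z$ be the balanced extensions generated by $\Lambda$ and
$\Lambda'$. Then $Z\ge 0$ and $\varepsilon_\caL(Z)=0$. As both sheaves have
$H^1=0$,
\[ \length(\Lambda/\Lambda')=\chi(\caL|_Z)
=\frac{N/e}{(2g-2)/e}\;\omega\cdot Z. \]
This proves (2).

In (3) we have $Z\not\ge F$. Let $t$ be the number of nonzero slices of $Z$.
Then $Z\le tF$, so $\pi^t\Lambda\subseteq\Lambda'$. By \eqref{eq:slices} the
slices are pairwise orthogonal. Suppose $t\ge 2$. The first slice agrees with
$F$ along some component but not along all of them, and the other slices miss
a component. So no nonzero slice lies in $\Q F$, and each has negative
self-intersection. They are therefore linearly independent modulo $\Q F$, and
$t\le n_C-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We follow Birkhoff's description of a distributive lattice by its
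join-irreducible elements. For $J\in\mathscr M$, let $J^-\in\mathscr M$ be
the sum of the members of $\mathscr M$ strictly contained in $J$. It contains
$\pi J$. Call $J$ \emph{irreducible} if $J^-\neq J$. Let $J_1,\dots,J_r$
represent the homothety classes of irreducible members, and let
$\mathbf s_i\subset J_i$ lift a $k$-basis of $J_i/J_i^-$. For
$\Lambda\in\mathscr M$, let $w_i(\Lambda)$ be the least $w$ such that
$\pi^wJ_i\subseteq\Lambda$. The irreducible members contained in $\Lambda$
but not in $\pi\Lambda$ are then the $\pi^{w_i(\Lambda)}J_i$.

Choose a maximal chain in $\mathscr M$ from $\pi\Lambda$ to $\Lambda$, and
let $\Lambda'\subsetneq\Lambda''$ be one of its steps. Only finitely many
members are contained in $\Lambda''$ but not in $\Lambda'$. Let $J$ be one of
them which contains no other. Then $J^-=J\cap\Lambda'$ and
$J+\Lambda'=\Lambda''$. So $J$ is irreducible and
$J/J^-\simeq\Lambda''/\Lambda'$. Let $J'$ be any irreducible member contained
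in $\Lambda''$ but not in $\Lambda'$. By distributivity
$J'=(J'\cap J)+(J'\cap\Lambda')$. Hence $J'\subseteq J$, and $J'=J$.

So the steps of the chain correspond bijectively to the
$\pi^{w_i(\Lambda)}J_i$. It follows that the
$\pi^{w_i(\Lambda)}\mathbf s_i$ together form a basis of $\Lambda$. By
Lemma~\ref{lem:M}(2), $r\le e$.

Put $m_{il}=w_l(J_i)$. Clearly $w_l(\Lambda)\le w_i(\Lambda)+m_{il}$.
Conversely, let $w\in\Z^r$ satisfy these inequalities. The lattices $J_i$ are
all diagonal in our basis, and $m_{ll}=0$. So
$\sum_i\pi^{w_i}J_i\in\mathscr M$ is diagonal with exponents
$\min_i\{w_i+m_{il}\}=w_l$.

Finally, by Lemma~\ref{lem:M}(3), two values of $w_i-w_1$ on $\mathscr M$
differ by at most $s$. So there are at most $(s+1)^{r-1}$ homothety classes
in $\mathscr M$.
\end{proof}

\begin{example}\label{ex:chain}
Let $K=\breve K$, let $g$ be even, and let $d>4(2g-2)$ be congruent to $g+1$
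modulo $2g-2$. Then $d$ is odd and $e=2$. Suppose that $\cC_k$ is a reduced
nodal chain $\Gamma_0,\dots,\Gamma_m$, $m\ge 1$, whose two ends are smooth of
genus $g/2$. The divisors $Z_i=\Gamma_0+\dots+\Gamma_{i-1}$, $1\le i\le m$,
form an orthogonal basis of the vertical divisors modulo $F$, with
$Z_i^2=-1$ and $\omega\cdot Z_i=g-1$. So $\caL$ is balanced if and only if
$\caL\cdot Z_i=(d\pm1)/2$ for all $i$, and each choice of signs occurs once
modulo $\Z F$. Such an $\caL$ is nef if and only if the sequence
$\caL\cdot Z_i$ is nondecreasing. Hence there are exactly $m+1=n_C$ minimal
projective models.
\end{example}

\subsection{Optimality of the bounds}\label{ss:sharp}
The obstructions are the elliptic tails and elliptic bridges which are
familiar in geometric invariant theory (\cite{Sch}, \cite{HM}, \cite{HH},
\cite{BFMV}). Let $K=\breve K$. Let $t=1$, or let $t=2$ and $g\ge 3$. By the
deformation theory of stable curves (\cite{DM}, \S 1), there is a curve $C$
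such that $\cC_k$ is the union of a smooth curve $E$ of genus $1$ and a
smooth curve of genus $g-t$, meeting transversely at $t$ points. For $t=2$
this fiber is numerically $2$-connected.

Let $\caL_0$ be an invertible sheaf of degree $d$ on $\cC$ which is trivial
on $E$, and let $L=\caL_0|_C$. For any $d$ we can take $d$ times a section
disjoint from $E$. For $L=\omega_{C/K}^{\otimes n}$ we can take
$\caL_0=n(\omega+E)$.

\begin{proposition}
If $2g+1\le d\le(4/t)(2g-2)$, then $(C,L)$ has a minimal projective model
which does not satisfy {\rm (a)--(c)}.
\end{proposition}

\begin{proof}
The sheaf $\caL_0$ is nef, and $h^1(\caL_0)\ge h^1(\cO_E)=1$. For all
$i\in\Z$,
\[ q(\caL_0)-q(\caL_0-iE)=t\Big(\frac i2-\frac{\tau i^2}{4}\Big)
\le\frac{t}{4\tau}\le 1. \]
Every extension of $L$ is one of the $\caL_0-iE$ modulo $\Z F$. So
Lemma~\ref{lem:q}(3) gives
\[ \lev(H^0(\caL_0))\le q(\caL_0)-h^1(\caL_0)\le q_{\min}. \]
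Suppose that all minimal models satisfy (a)--(c). By
Proposition~\ref{prop:abc}(1) and Lemma~\ref{lem:bal}(2), the minimum of the
level is $q_{\min}$. Then $H^0(\caL_0)$ is minimal and generates $\caL_0$. By
Proposition~\ref{prop:abc}(1) again, $\caL_0$ is balanced. This contradicts
$h^1(\caL_0)\ge 1$.
\end{proof}

\section{Applications to the stable reduction and to the Jacobian}

In this section $X$ is any minimal projective model of $(C,L)$, and (H)
holds. Let $\rho:\cC\to X$ be the minimal desingularization given by
Theorem~\ref{thm:main}.

\subsection{Stable reduction}
The following criterion can be compared with \cite{Liu}, \S 3.2, which treats
genus $2$ by means of Weierstrass models.

\begin{proposition}\label{prop:stable}
Let $d>4(2g-2)$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $C$ has stable reduction over $K$;
\item $X_k$ is a semi-stable curve;
\item $X_{\cO_{K'}}$ is minimal for every finite extension $K'/K$ of discrete
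valuation fields.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) holds, then $\cC$ is semi-stable, and $\rho$ contracts chains of
$(-2)$-curves to ordinary double points. This gives (ii). Conversely, a curve
with a semi-stable model has stable reduction (\cite{LB}, Theorem 10.3.34).

Suppose (ii). Then $X_{\cO_{K'}}$ is semi-stable with smooth generic fiber,
so it satisfies (a) (\cite{LB}, Corollary 10.3.25). Conditions (b) and (c)
depend only on $X_{\bar k}$. So (iii) holds by Theorem~\ref{thm:main}.
Finally suppose (iii). Choose $K'$ over which $C$ has stable reduction
(\cite{DM}, Corollary 2.7). The first implication, applied over $K'$, gives
(ii).
\end{proof}

\subsection{Euler factor, volume form and conductor}
Let $\cA$ be the N\'eron model of the Jacobian of $C$, let
$\omega_{\cA/\cO_K}$ be its module of invariant $1$-forms, and let $f_C$ be
the exponent of the conductor. Let $I_K$ be the inertia group of $K$, and let
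$\ell$ be a prime invertible in $k$. Denote by $\nu(\Delta_X)$ the order of
vanishing of Mumford's isomorphism
\[ \det R\Gamma(C,\omega_{C/K}^{\otimes 2})\longrightarrow
\big(\det R\Gamma(C,\omega_{C/K})\big)^{\otimes 13} \]
with respect to the lattices defined on both sides by $\omega_{X/\cO_K}$.

\begin{proposition}\label{prop:inv}
\begin{enumerate}[\rm (1)]
\item We have
$H^1(X_{\bar k},\Q_\ell)\simeq H^1(C_{\bar K},\Q_\ell)^{I_K}$ as
representations of $\mathrm{Gal}(\bar k/k)$.
\item If $\mu=1$, then
$\det\omega_{\cA/\cO_K}=\det H^0(X,\omega_{X/\cO_K})$ inside
$\det H^0(C,\omega_{C/K})$.
\item If $\mu=1$, then $\nu(\Delta_X)=f_C+n_C-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $\cC$ in place of $X$, these statements are known. See \cite{Bl},
Lemma 1.2, for (1); \cite{Liu}, \S 2.4, for (2); and \cite{Sai}, Theorem 1,
together with \cite{Lcd}, Proposition 1, for (3). The geometric fibers of
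$\rho$ are points or trees of projective lines, so $X_{\bar k}$ and
$\cC_{\bar k}$ have the same $\ell$-adic $H^1$. Moreover
$R\rho_*\omega_{\cC/\cO_K}^{\otimes i}=\omega_{X/\cO_K}^{\otimes i}$ for all
$i$ (\S~\ref{ss:rdp}). So the three statements carry over to $X$.
\end{proof}

\end{document}
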